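\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\medskip}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\bfm{\mathbf{m}}
\def\bfs{\mathbf{s}}
\def\ft{\mathfrak{t}}
\def\cB{\mathcal{B}}
\def\cR{\mathcal{R}}
\def\res{\mathrm{res}}

\title[The coefficient ring of Hermitian cobordism]{The Coefficient Ring of Topological Hermitian Cobordism and of its Dihedral Analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give generators and relations for the $RO(\Z/2\times\Z/2)$-graded coefficient ring of topological Hermitian cobordism, solving all the extension problems left open by Hu and Kriz. We also split the fixed point spectra involved into explicit modules over Real cobordism. The results extend to all dihedral groups in all dimensions, and to the equivariant Real cobordism of any compact abelian Lie group in dimensions involving linearly independent real characters.
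\end{abstract}

\maketitle

\section{Introduction}

Topological Hermitian cobordism $M\R_{\Z/2}$ is the $\Z/2\times\Z/2$-spectrum obtained by letting complex conjugation act on tom Dieck's $\Z/2$-equivariant complex cobordism \cite{td}. Hu and Kriz \cite{thc} identified it with the topological realization of algebraic Hermitian cobordism over $\R$, and studied its coefficients, building on their computation for Real cobordism $M\R$ \cite{hk}. They described the subring graded by $RO(\Z/2)$ as a pullback (\cite{thc}, Theorem 3). In the remaining dimensions, their main result (\cite{thc}, Theorem 5) gives the associated graded object of a complete filtration. The extensions were left open, for want of a good way to name the elements.

\vspace{3mm}
The calculational core of \cite{thc} concerns stunted projective spaces. Balderrama \cite{bal} later organized the cohomology of these spaces into one multiplicative Bockstein spectral sequence, for any even-periodic Real Landweber exact theory. His answer is again an associated graded ring, and it concerns the Borel theory only. He found families of hidden extensions up to error terms, but left the reconstruction of the ring unresolved. In another direction, Carlisle, Wisdom and Yan \cite{cwy} considered the spectra $M\R_A$ for compact abelian Lie groups $A$, which are equivariant with respect to $G=A\rtimes\Z/2$. They showed that in dimensions which are multiples of the regular representation of $\Z/2$, restriction to $\pi^A_*MU_A$ is a split surjection.

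\vspace{3mm}
Here we determine the whole coefficient ring of $M\R_{\Z/2}$, with no filtration or completion. Theorem \ref{tring} presents it by generators and relations over $\pi_*^{\Z/2}MU_{\Z/2}$, a ring for which Strickland \cite{str} has given an explicit presentation. The additive structure has a separate and simpler description (Theorem \ref{tsplit}). Suspending $M\R_{\Z/2}$ by $m$ copies of the sign representation changes its fixed point spectrum only by adding $\lfloor |m|/2\rfloor$ wedge summands. Each is a suspension of a cofiber $M\R/a^{2^{n+1}-1}$, where $a$ is the Euler class of the sign representation for the Real structure.

\vspace{3mm}
We prove both theorems for an arbitrary compact abelian Lie group $A$. If $A$ has at most one character of order $2$, and in particular if $G$ is any dihedral group, they cover all of $RO(G)$. In general they cover the dimensions spanned by the trivial representation, the Real representations, and any linearly independent set of characters of order $2$. We do not compute the other dimensions, but we show that the splitting theorem fails there.

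\vspace{3mm}
The main idea is to define the generators as boundaries of classes in the cofibers of the maps $a^{2^{n+1}-1}$. In suitable dimensions, such a class is determined exactly by a pair of elements of $\pi_*^AMU_A$. This names the generators without indeterminacy, and reduces each relation to an identity in complex cobordism. The form of the splitting was suggested by Rost's decomposition of the motives of anisotropic real quadrics \cite{rost, yag}, although no motivic result is used.

\vspace{3mm}
Section \ref{scoef} sets up the notation, recalls the known results we need, and states the two theorems. In Section \ref{sbock} we compute a Bockstein spectral sequence and construct the generators. The splitting is proved in Section \ref{ssplit} and the presentation in Section \ref{sext}. The Appendix deals with linearly dependent characters.

\section{Equivariant Real cobordism and its coefficients}
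\label{scoef}

\noindent
{\bf Notation:}
Let $A$ be a compact abelian Lie group and let $G=A\rtimes\Z/2$, where $\Z/2$ acts by inversion. A character $\psi$ of $A$ gives a representation $\C_\psi$ of $G$ on which $\Z/2$ acts by conjugation. The sum $U$ of countably many copies of all the $\C_\psi$ is a complete $G$-universe. The Thom spaces over the complex Grassmannians of $U\oplus V$, for finite sums $V$ of the $\C_\psi$, form a commutative ring $G$-spectrum $M=M\R_A$ (see \cite{thc, cwy}). Its restriction to $A$ is $MU_A$. A closed subgroup not contained in $A$ has the form $A'\rtimes\Z/2$, and the restriction of $M$ to it is $M\R_{A'}$. Quotients of $A$ give inflation maps; in particular, $M$ is an $M\R$-algebra. We write $\res$ for restriction from $G$ to $A$.

Let $\sigma$ be the sign representation of $G/A$ and put $\rho=1+\sigma$. Let $a_V\in\pi_{-V}^GM$ be the class of $S^0\subset S^V$, and put $a=a_\sigma$. There are invertible Thom classes $t_\psi\in\pi^G_{\C_\psi-\rho}M$, and Euler classes $e_\psi=a_{\C_\psi}t_\psi$.

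Fix characters $\chi_1,\dots,\chi_r:A\to\{\pm1\}$ which are linearly independent over $\Z/2$. We view them as real representations of $G$ on which $\Z/2$ acts trivially, so that $\C_{\chi_i}=\chi_i+\chi_i\sigma$. We will compute the ring
$$R=\bigoplus_{d,k,m_i\in\Z}\pi^G_{d\rho+k+m_1\chi_1+\dots+m_r\chi_r}M.$$
We call $d$ the {\em weight} and $(k,\bfm)=(k,m_1,\dots,m_r)\in\Z^{r+1}$ the {\em type} of this dimension. The standard basis of $\Z^{r+1}$ is $\epsilon_0,\dots,\epsilon_r$. Put
$$x_i=a_{\chi_i},\qquad y_i=a_{\chi_i\sigma}t_{\chi_i},\qquad u_i=e_{\chi_i}=x_iy_i.$$
The types of $a,x_i,y_i$ are $\epsilon_0,-\epsilon_i,\epsilon_i$.

The irreducible real representations of $G$ are the $\C_\psi$ with $\psi^2\neq1$ and the $\chi$, $\chi\sigma$ with $\chi^2=1$. Hence, if $A$ has at most one character of order $2$ and we take $r$ as large as possible, the entire $RO(G)$-graded ring is
\begin{equation}\label{eall}
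\pi_\star^GM=R[t_\psi^{\pm1}],
\end{equation}
where $\psi$ runs through the non-trivial characters up to inversion. For $A=\Z/2$, the representations $\alpha,\gamma,\gamma\alpha$ of \cite{thc} are $\chi_1,\chi_1\sigma,\sigma$.

\vspace{3mm}
We first recall the coefficients of $M\R$. Let $L=MU_*$, let $\sum c_jz^j$ be the $2$-series of its formal group law, and put
$$v_n=c_{2^n},\qquad I_n=(v_0,\dots,v_{n-1}),\qquad N_n=2^{n+1}-1.$$
The sequence $v_0=2,v_1,\dots$ is regular, and $c_j\in I_n$ unless $2^n|j$. Let $\tau$ be the unit of dimension $1-\sigma$ in the underlying homotopy. By \cite{hk} (see also \cite{gm}), the $a$-Bockstein spectral sequence of $M\R$ has differentials $d_{N_n}\tau^{2^n}=v_na^{N_n}$. The $a$-adic filtration of $M\R_\star$ is Hausdorff, and for $2^l-1\leq s<N_l$,
\begin{equation}\label{emr}
a^sM\R_\star/a^{s+1}M\R_\star=a^s\Big(L/I_l\oplus\bigoplus_{n>l,\ j\text{ odd}}(I_n/I_l)\,\tau^{2^nj}\Big).
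\end{equation}
An element of \eqref{emr} has type $k\equiv s \bmod 2^{l+2}$, so either $k\geq s$ or $k<-2^{l+1}-1$. This has the following consequences.
\begin{enumerate}
\item[(M1)] In type $k$, we have $a^sM\R_\star=0$ for $s>|k|$.
\item[(M2)] $M\R_\star$ is zero in types $-1,-2$, and is $L$ in type $0$.
\item[(M3)] In type $-2^{n+1}$, restriction is an isomorphism onto $I_n\tau^{-2^n}$.
\end{enumerate}
Call a wedge of spectra $\Sigma^{d\rho}M\R$ {\em pure}. A $\Z/2$-spectrum $X$ is {\em complete} if $X\simeq F(E\Z/2_+,X)$, or equivalently, if the tower $\cdots\to\Sigma^{-\sigma}X\to X$ of multiplications by $a$ has trivial homotopy limit. By (M1), pure spectra are complete.

\vspace{3mm}
Next, let $L_A=\pi_*^AMU_A$, where degree $2d$ is called weight $d$. We use four known facts.
\begin{enumerate}
\item[(U1)] $L_A$ is a free $L$-module on countably many generators of even degrees \cite{com}.
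\item[(U2)] Inverting the $e_\psi$, $\psi\neq1$, in $L_A$ gives the polynomial ring over $L[e_\psi^{\pm1}]$ on the classes $b_{\psi,N}=[\mathbb{P}(\C^N\oplus\C_\psi)]$, $\psi\neq 1$, of weight $N\geq2$ (\cite{td}; \cite{sinha}, Section 4).
\item[(U3)] For $A'=\ker\chi_i$, the Gysin sequence of $\C_{\chi_i}$ reduces by (U1) to an exact sequence
$$0\to L_{A'}\to L_A\stackrel{u_i}{\to}L_A\to L_{A'}\to0,$$
whose outer maps are transfer and restriction. The transfer of $1$ is $q_i=[A/A']$, and $q_i^2=2q_i$.
\item[(U4)] There are elements $q_{i,j}$ of weight $j-1$, inflated from $L_{\Z/2}$, with $q_{i,0}=0$, $q_{i,1}=q_i$ and $u_iq_{i,j+1}=q_{i,j}-c_j$ \cite{kriz, str}.
\end{enumerate}
Put $\phi_{i,n}=q_{i,2^n}$. By (U4), the following hold modulo $I_n$:
\begin{align}
q_{i,j}&\equiv u_i^{j'-j}q_{i,j'} &&(0\leq j\leq j'\leq 2^n),\label{econg1}\\
\phi_{i,n}&\equiv v_n+u_i^kq_{i,2^n+k} &&(0<k\leq2^n).\label{econg2}
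\end{align}
In particular, $u_i^{2^n}\phi_{i,n}\equiv0$ and $\phi_{i,n}^2\equiv v_n\phi_{i,n}$.

The part of $R$ of types $(*,\bfm)$ is the homotopy of the $G/A$-spectrum
$$X_\bfm=(\Sigma^{-m_1\chi_1-\dots-m_r\chi_r}M)^A.$$
We need a preliminary lemma on the case $\bfm=0$. For $A=\Z/2$, compare Theorem 3 of \cite{thc}; the surjectivity of the restriction is in \cite{cwy}.

\begin{lemma}\label{lpure}
Restriction identifies the part of $R$ of type $0$ with $L_A$. The spectrum $M^A$ is pure, with coefficients $L_A\otimes_LM\R_\star$. All the spectra $X_\bfm$ are complete.
\end{lemma}

\Proof
We show that $\pi^G_{*\rho-1}M=\pi^G_{*\rho-2}M=0$, assuming this for all proper closed subgroups of $A$. Let $\psi\neq1$. If $\psi(A)$ is finite, the circle $S(\C_\psi)$ contains an orbit $G/H$ with quotient $G_+\wedge_{H'}S^\sigma$, where $H$ and $H'$ are of the form $\ker\psi\rtimes\Z/2$. Otherwise the circle is a single such orbit, with tangent representation $\sigma$. In both cases, the Wirthm\"uller isomorphism and the induction hypothesis give $\pi^G_{*\rho-2}(S(\C_\psi)_+\wedge M)=0$. Thus $e_\psi$ acts injectively on $\pi^G_{*\rho-2}M$.

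Inverting all the $e_\psi$ gives the geometric $A$-fixed points. As in \cite{td, thc}, taking $A$-fixed points of the Thom spaces shows that these form a wedge of $d\rho$-suspensions of $M\R\wedge(\prod_{\psi\neq1}BU)_+$, with the weak product and the conjugation action. This spectrum is pure by the theory of Real orientations \cite{hk}. So $\pi^G_{*\rho-2}M=0$ by (M2). Now (U1) and the exact sequence
$$\pi^G_{V+\sigma}M\stackrel{a}{\to}\pi^G_VM\stackrel{\res}{\to}\pi^A_VM\to\pi^G_{V+\sigma-1}M$$
give first $\pi^G_{*\rho-1}M=0$, and then $\pi^G_{*\rho}M\cong L_A$.

A basis of $L_A$ therefore defines a map from a pure spectrum to $M^A$ which is a non-equivariant equivalence. On the homotopy of its cofiber, $a$ is invertible. That homotopy vanishes in type $-1$, so it is zero (cf.\ \cite{gm}). Finally, the cofibrations $S(\chi_i)_+\to S^0\to S^{\chi_i}$ place $X_\bfm$ in the thick subcategory generated by the spectra $(M\R_{A'})^{A'}$, which are complete.
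\qed

We use the conventions of \cite{dug} for products. By Lemma \ref{lpure}, the switch maps of $S^\rho$, $S^1$, $S^{\chi_i}$ act as $1$, $-1$, $1-q_i$. So elements whose type lies in $2\Z^{r+1}$ are central, and for the same reason so are the $t_\psi$. The classes of the $G$-sets $S(\chi_i)$ and $S(\chi_i\sigma)$ both equal $q_i$, whence $q_ix_i=q_iy_i=0$. It follows that $a$ and the $x_i,y_i$ commute.

\vspace{3mm}
Put $\Gamma_n=2^n\Z^{r+1}$. For $\mu=(\mu_0,\dots,\mu_r)\in\Gamma_n$, define $\kappa_n(\mu)\in L_A$ by
\begin{align*}
\kappa_0(\mu)&=1+(-1)^{\mu_0}\prod_{i=1}^r(1-q_i)^{\mu_i},\\
\kappa_n(\mu)&=v_n+\frac{\mu_0}{2^n}v_n+\sum_{i=1}^r\frac{\mu_i}{2^n}\phi_{i,n}\qquad(n>0).
\end{align*}
A pair $(f,g)$ of elements of $L_A$, of weights $d$ and $d+2^n-1$, is {\em $(n,\mu)$-admissible} if
$$g\equiv\kappa_n(\mu)f \bmod I_nL_A.$$
For each such pair we will construct an element $\theta_n^\mu(f,g)\in R$ of dimension
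$$(d+2^n-1)\rho+\mu_0(1-\sigma)+\sum\mu_i(2\chi_i-\rho),$$
and hence of type $2\mu$.

\begin{theorem}\label{tring}
The ring $R$ is the commutative $L_A$-algebra generated by $a$, $x_i$, $y_i$ and the symbols $\theta_n^\mu(f,g)$, which are $L_A$-linear in the pair $(f,g)$, subject to the following relations. Each equation is imposed whenever the pairs occurring in it are admissible.
\begin{gather}
x_iy_i=u_i,\quad q_ix_i=q_iy_i=0,\quad x_i\theta_0^{\mu+\epsilon_i}(f,g')=y_i\theta_0^\mu(f,g),\tag{R1}\\
a^{N_n}\theta_n^\mu(f,g)=0,\quad \theta_n^0(f,g)=g,\quad \theta_n^{-2^n\epsilon_0}(1,0)=0.\tag{R2}
\end{gather}
For $\mu\in\Gamma_{n+1}$,
\begin{equation}
\theta_{n+1}^\mu(0,g)=\theta_n^\mu(f,g),\qquad a^{2^{n+1}}\theta_{n+1}^\mu(f,g)=\theta_n^{\mu+2^n\epsilon_0}(f,0).\tag{R3}
\end{equation}
For $n\leq l$,
\begin{equation}
\theta_n^\mu(f,g)\,\theta_l^\nu(f',g')=\theta_n^{\mu+\nu}(fg',gg').\tag{R4}
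\end{equation}
For $n>0$, writing $x,y,u,\phi,\epsilon$ for $x_i,y_i,u_i,\phi_{i,n},\epsilon_i$,
\begin{gather}
x^{2^n}\theta_n^{\mu+2^n\epsilon}(f,g+\phi f)-y^{2^n}\theta_n^\mu(f,g)=f\,\theta_{n-1}^{\mu+2^{n-1}\epsilon}(-1,u^{2^{n-1}}\phi),\tag{R5}\\
\phi x^{2^n}=\theta_{n-1}^{-2^{n-1}\epsilon}(-1,u^{2^{n-1}}\phi),\qquad
\phi y^{2^n}=\theta_{n-1}^{2^{n-1}\epsilon}(-1,u^{2^{n-1}}\phi).\tag{R6}
\end{gather}
By \eqref{eall}, this determines the whole $RO(G)$-graded coefficient ring of $M\R_A$ whenever $A$ has at most one character of order $2$, in particular for $A=\Z/2$.
\end{theorem}

\noindent
{\bf Comment:} The pair $(-1,u^{2^{n-1}}\phi)$ in (R5) and (R6) is always admissible, by \eqref{econg2}. The pair on the right of (R4) is admissible whenever those on the left are, as the proof will show. By the first equation of (R3), the only symbols needed as generators are the $\theta_n^\mu(1,\kappa_n(\mu))$.

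\vspace{3mm}
For $m\in\Z$, let $\|m\|_n$ be the distance from $m$ to $2^{n+1}\Z$. These numbers have the parity of $m$, are non-decreasing in $n$, and eventually equal $|m|$. Define a finite free $\Z/2$-spectrum by
$$Q_m=\bigvee_{n\geq0}\ \ \bigvee_{\lfloor\|m\|_n/2\rfloor\leq \ell<\lfloor\|m\|_{n+1}/2\rfloor}\Sigma^{-(\lceil m/2\rceil+\ell)\rho}S(N_n\sigma)_+.$$
For $J\subseteq\{1,\dots,r\}$, let $A_J\subseteq A$ be the common kernel of the $\chi_i$, $i\in J$.

\begin{theorem}\label{tsplit}
For every $\bfm\in\Z^r$, there is an equivalence of $M\R$-modules
$$X_\bfm\simeq\bigvee_{J\subseteq\{1,\dots,r\}}(M\R_{A_J})^{A_J}\wedge\bigwedge_{i\in J}Q_{m_i}.$$
In particular, for $A=\Z/2$ and all $m\in\Z$,
$$(\Sigma^{-m\alpha}M\R_{\Z/2})^A\simeq(M\R_{\Z/2})^A\vee(M\R\wedge Q_m).$$
\end{theorem}

\section{The Bockstein spectral sequence}
\label{sbock}

We begin with some algebra.

\begin{lemma}\label{lexact}
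Let $0\leq j_1,\dots,j_r\leq2^n$ and $Y=L_A/(I_n,q_{1,j_1},\dots,q_{r,j_r})$. Then $v_n$ acts injectively on $Y$. If $j_i=0$, then on $Y$ we have
$$\ker(u_i^j)=q_{i,j}Y,\qquad\ker(q_{i,j})=u_i^jY\qquad(0\leq j\leq2^n).$$
\end{lemma}

\Proof
Call an $L_A/I_n$-module $Y$ {\em $i$-exact} if the two equalities hold for $j=1$. This says that a periodic complex is acyclic, so the property passes from any two terms of a short exact sequence to the third.

For an $i$-exact module, the equalities follow for all $j\leq 2^n$ by induction, using $q_{i,j}=u_iq_{i,j+1}$. Indeed, if $u_i^{j+1}z=0$, then $u_iz=u_iq_{i,j+1}z'$ for some $z'$, and so $z\in q_{i,j+1}z'+q_iY\subseteq q_{i,j+1}Y$. If $q_{i,j+1}z=0$, then $q_iz=0$, so $z=u_iz'$ with $q_{i,j}z'=0$, and $z\in u_i^{j+1}Y$. It follows that $Y/q_{i,j}$ embeds in $Y$, and that $q_{i,j+1}Y/q_{i,j}Y\cong Y/u_i$ for $j<2^n$.

Now we prove the lemma for all groups at once, by induction on the number of non-zero $j_l$. If there are none, it holds by (U1), since (U3) is a split exact sequence of $L$-modules. Otherwise write $Y=Y'/q_{l,j_l}$, where $Y'$ has $j_l$ replaced by $0$. Then $Y'$ is $l$-exact, so $Y$ embeds in $Y'$, and $v_n$ is injective on $Y$. If $j_i=0$, then $Y'$ is $i$-exact. So is $Y'/u_l$, which is the corresponding module for $\ker\chi_l$. The module $q_{l,j_l}Y'$ is an iterated extension of copies of $Y'/u_l$, so $Y$ is $i$-exact.
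\qed

Let $T=\pi_\star^GF(G/A_+,M)=\pi_\star^AM$, in the same dimensions as $R$. It contains the unit $\tau$. Multiplying $t_{\chi_i}$ by the $A$-equivalence $S^{\chi_i}\to S^{\chi_i\sigma}$ gives a unit $w_i\in T$ of dimension $2\chi_i-\rho$, with $y_i=w_ix_i$. The generator of $G/A$ changes this equivalence by the reflection of $S^{\chi_i}$. Its action on $T$ thus satisfies
\begin{equation}\label{econj}
\overline{\tau}=-\tau,\qquad\overline{w_i}=(1-q_i)w_i.
\end{equation}
Put $\omega^\mu=\tau^{\mu_0}w_1^{\mu_1}\cdots w_r^{\mu_r}$; this has type $2\mu$. Writing $x,y$ for the lists of all the $x_i,y_i$, define
$$P_n=\frac{(L_A/I_n)[x,y][\tau^{\pm2^n},w_1^{\pm2^n},\dots,w_r^{\pm2^n}]}{(x_iy_i-u_i,\ \ y_i^{2^n}-w_i^{2^n}x_i^{2^n},\ \ \phi_{i,n}x_i^{2^n})}.$$
This ring is concentrated in types $(k,\bfm)$ with $2^{n+1}|k$. The {\em standard monomial} of such a type is
$$\tau^{k/2}\prod w_i^{\lambda_i}\xi_i^{\|m_i\|_n}.$$
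Here $2\lambda_i$ is the multiple of $2^{n+1}$ nearest to $m_i$ (the even multiple, in case of a tie), and $\xi_i$ is $x_i$ or $y_i$ as the type requires.

\begin{lemma}\label{lp}
In type $(k,\bfm)$ with $2^{n+1}|k$, the ring $P_n$ is the cyclic module
$$L_A/(I_n,q_{1,\|m_1\|_n},\dots,q_{r,\|m_r\|_n})$$
on the standard monomial. The natural map $P_0\to T$ is an isomorphism.
\end{lemma}

\Proof
The ring $P_n$ is a tensor product over $(L_A/I_n)[\tau^{\pm2^n}]$, so we may take $r=1$ and $k=0$. Modulo $xy=u$ alone, the part of type $(0,m)$ is free over $L_A/I_n$ on the monomials $w^{2^nb}\xi^{|m-2^{n+1}b|}$, $b\in\Z$. The multiples of the second relation give one equation for each two consecutive values of $b$. It expresses the monomial with the larger exponent of $\xi$ as a power of $u$ times the other, or equates the two in a tie. So the quotient is free on the standard monomial.

Let $j=\|m\|_n$. Then $\|m+2^n\|_n=2^n-j$, and $x^{2^n}$ times the standard monomial of type $(0,m+2^n)$ is $u^{2^n-j}$ times that of type $(0,m)$. The third relation therefore kills exactly the multiples of $u^{2^n-j}\phi_{1,n}=q_{1,j}$.

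Since $\tau$ and the $w_i$ are units, the last statement says that for each $J$ the reduced $MU_A$-homology of $\bigwedge_{i\in J}S^{\chi_i}$ is $Y=L_A/(q_i: i\in J)$, generated by $\prod_{i\in J}x_i$. Assume this for $J$ and all groups, and smash with $S(\chi_l)_+\to S^0\to S^{\chi_l}$ for $l\notin J$. The first map induces the transfer $q_l:Y/u_l\to Y$, which is injective by Lemma \ref{lexact}. This proves the claim for $J\cup\{l\}$.
\qed

Define an $L_A[x,y]$-linear map $d:P_n\to P_n$ by
$$d(\omega^\mu\tau^{2^n})=\kappa_n(\mu)\,\omega^\mu\qquad(\mu\in\Gamma_n).$$
It is well defined because adding $2^n\epsilon_i$ to $\mu$, $i>0$, changes $\kappa_n(\mu)$ by a multiple of $\phi_{i,n}$. The congruences $\phi_{i,n}^2\equiv v_n\phi_{i,n}$ give $d^2=0$.

\begin{lemma}\label{lhom}
Sending each monomial to itself gives $P_{n+1}\cong H(P_n,d)$.
\end{lemma}

\Proof
Let $C$ be the subcomplex of types $(*,\bfm)$. Put $j_i=\|m_i\|_n$ and $j_i'=\|m_i\|_{n+1}$, and let $O$ be the set of $i$ for which $\lambda_i/2^n$ is odd. By Lemma \ref{lp}, $C$ has one copy of $L_A/(I_n,q_{1,j_1},\dots,q_{r,j_r})$ in each position $b\in\Z$, corresponding to $\tau^{2^nb}$. The differential leaving position $b$ is multiplication by
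$$bv_n+\sum_{i\in O}\phi_{i,n}\quad(n>0),\qquad\quad 1-(-1)^b\prod_{i\in O}(1-q_i)\quad(n=0).$$
We have $j_i'=j_i$ for $i\notin O$, and $j_i'=2^{n+1}-j_i$ for $i\in O$. In even positions, the standard monomial of $P_{n+1}$ is $\prod_{i\in O}u_i^{2^n-j_i}$ times that of $P_n$. So we must show that $H(C)$ vanishes in odd positions, and that in even positions it is generated by this element, with annihilator $(I_{n+1},q_{1,j_1'},\dots,q_{r,j_r'})$.

We use induction on $|O|$. If $O$ is empty, the differentials are alternately $0$ and $v_n$, and Lemma \ref{lexact} applies. Otherwise choose $i\in O$ and put $k=2^n-j_i>0$. For $0\leq j\leq2^n$, let $C_j$ be the complex with $m_i$ replaced by $j$. Then $C_j=C_0/q_{i,j}$. By induction, its homology is $Y/q_{i,j}$ in even positions and zero in odd ones, where
$$Y=L_A/(I_{n+1},\,q_{l,j_l'}:l\neq i).$$
By Lemma \ref{lexact} and \eqref{econg1}, there are exact sequences of complexes
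\begin{gather*}
0\to C_k\stackrel{u_i^k}{\longrightarrow}C_0\to C_0/u_i^k\to0,\\
0\to C_{2^n}\stackrel{u_i^k}{\longrightarrow}C\to C/u_i^k\to0.
\end{gather*}
The first, with Lemma \ref{lexact} for $n+1$, shows that $H(C_0/u_i^k)$ is $Y/u_i^k$, in even positions only. Modulo $u_i^k$ we have $\phi_{i,n}=v_n$, so $C/u_i^k$ is $C_0/u_i^k$ shifted by one position.

If $z$ is a cycle in an even position of $C_0$, the same element in an odd position of $C$ has differential $(v_n-\phi_{i,n})z=-u_i^kq_{i,2^n+k}z$. The connecting map of the second sequence is therefore
$$-q_{i,2^n+k}:Y/u_i^k\to Y/q_{i,2^n}.$$
On $Y$ we have $q_{i,2^n}=u_i^kq_{i,2^n+k}$, so this map is injective by Lemma \ref{lexact}, and its cokernel is $Y/q_{i,2^n+k}$. Since $2^n+k=j_i'$, this is the required result.
\qed

Now put $T_n=\pi_\star^GF(S(N_n\sigma)_+,M)$, so that $T_0=T$. This is an $R$-algebra, and there is an exact sequence
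\begin{equation}\label{eles}
R\stackrel{a^{N_n}}{\longrightarrow}R\to T_n\stackrel{\partial_n}{\longrightarrow}R\stackrel{a^{N_n}}{\longrightarrow}R,
\end{equation}
in which $\partial_n$ lowers the type by $2^{n+1}\epsilon_0$. We have two $R$-linear maps
$$p,D:T_n\to T,$$
where $p$ is the ring map restricting to $S(\sigma)$, and $D=\res\circ\partial_n$. We fix the sign of $\tau$ so that $\partial_0(\tau z)$ is the transfer of $z$.

As an $A$-space, $S(N_n\sigma)$ is an even-dimensional sphere with trivial action. The pair $(p,D)$ records precisely the restriction of a class to $A$, through its components on the two cells. For $n>0$, products vanish in the reduced cohomology of this sphere, so
\begin{equation}\label{eleib}
D(zz')=D(z)p(z')+p(z)D(z').
\end{equation}

We use the $a$-Bockstein spectral sequence in the form $E_s=Z_s/B_s$, suppressing the powers of $a$. Here $Z_s\subseteq T$ is the image of $\pi^G_\star F(S(s\sigma)_+,M)$, and $B_s=\res(\ker a^{s-1})$. The differential $d_s$ lowers the type by $(s+1)\epsilon_0$, and $d_{N_n}$ sends $p(z)$ to $D(z)$.

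\begin{proposition}\label{pss}
Let $n\geq0$.
\begin{enumerate}
\item[(i)] We have $E_{N_n}=P_n$, and $B_{N_n}$ is spanned over $L_A[x,y]$ by the elements $\kappa_l(\mu)\omega^\mu$ with $l<n$, $\mu\in\Gamma_l$.
\item[(ii)] For $\mu\in\Gamma_n$, the equations
$$p(z)=f\omega^\mu\tau^{2^n},\qquad D(z)=g\omega^\mu$$
give a bijection between homogeneous elements $z\in T_n$ of type $2\mu+2^{n+1}\epsilon_0$ and $(n,\mu)$-admissible pairs. In particular, $d_{N_n}=d$.
\end{enumerate}
\end{proposition}

For the Borel theory of $A=\Z/2$, these differentials are found in \cite{thc, bal}. The use of $d^2=0$ below follows \cite{thc}, and the use of an Euler class as a permanent cycle follows \cite{bal}.

\Proof
For $n=0$, (i) is Lemma \ref{lp}, and (ii) follows from \eqref{econj} and $D(\tau z)=z+\overline{z}$. If both statements hold for $n$, then $E_{N_n+1}=P_{n+1}$ by Lemma \ref{lhom}. This lies in types with $2^{n+2}|k$, so $d_s=0$ for $N_n<s<N_{n+1}$. Thus (i) holds for $n+1$. It remains to deduce (ii) from (i) for $n>0$.

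By Lemma \ref{lpure}, (M2) and (M3), the part of $R$ of type $-2^{n+1}\epsilon_0$ restricts isomorphically onto $I_nL_A\tau^{-2^n}$. It is killed by $a^{N_n}$, because $R$ vanishes in type $-\epsilon_0$. So \eqref{eles} shows that $(p,D)$ identifies the type $0$ part of $T_n$ with $L_A\oplus I_nL_A\tau^{-2^n}$.

By (i), for each $\lambda\in\Gamma_n$ there is $W_\lambda\in T_n$ with $p(W_\lambda)=\omega^\lambda$. It is a unit, since $W_\lambda W_{-\lambda}-1$ has square zero by \eqref{eleib}. Write $D(W_\lambda)=\delta(\lambda)\omega^\lambda\tau^{-2^n}$. Multiplying by $W_\lambda$, we see that $(p,D)$ identifies the type $2\lambda$ part of $T_n$ with the pairs
\begin{equation}\label{epairs}
(f\omega^\lambda,\ g\omega^\lambda\tau^{-2^n}),\qquad g\equiv\delta(\lambda)f\bmod I_n.
\end{equation}
From now on we compute in $L_A/I_n$. There $\delta$ is well defined and additive, by \eqref{eleib}, and $\delta(2^n\epsilon_0)=v_n$ by the differential for $M\R$. We must show that $c=\delta(2^n\epsilon_i)$ equals $\phi=\phi_{i,n}$. Let $W=W_{2^n\epsilon_i}$.

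The element $x_i^{2^{n+1}}W$ has type $0$, so $u_i^{2^n}c=0$. By Lemma \ref{lexact}, $c=\phi h$ for some $h$. On $\ker\chi_i\rtimes\Z/2$, the unit $w_i$ becomes $\pm\tau$, so $c\equiv v_n\equiv\phi \bmod u_i$. Since $v_n$ is injective on $L_{\ker\chi_i}/I_n$, we get $h\equiv1\bmod u_i$.

Finally, the image of $\partial_nW$ in $T_n$ has $p=cw_i^{2^n}\tau^{-2^n}$ and $D=0$. By \eqref{epairs},
$$0=(c-v_n)c=v_n\phi h(h-1).$$
We may cancel $v_n$. We may also cancel $h$, which is a unit modulo $u_i^{2^n}$, because $u_i^{2^n}\phi=0$. Hence $c=\phi$.
\qed

Denote the element $z$ of (ii) by $[f,g]_n^\mu$. Our generators are
$$\theta_n^\mu(f,g):=\partial_n[f,g]_n^\mu.$$
They are $L_A$-linear in $(f,g)$, and $\res\,\theta_n^\mu(f,g)=g\omega^\mu$.

\section{The splitting of the fixed point spectra}
\label{ssplit}

We will construct a map and show that it carries a basis of the underlying homotopy to a basis. Fix $\bfm$. For $0\leq s\leq|m_i|$, let $S_i(s)$ be the list
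$$1,u_i,\dots,u_i^{s-1},\quad q_{i,1},\dots,q_{i,|m_i|-s}.$$

\begin{lemma}\label{lbasis}
There are families $\cB_J$ of homogeneous elements of $L_A$, indexed by $J\subseteq\{1,\dots,r\}$, with the following property. For every $K\subseteq\{1,\dots,r\}$ and every $\bfs$ with $0\leq s_i\leq|m_i|$, the elements
\begin{equation}\label{ebasis}
\beta\prod_{i\in J\setminus K}f_i\prod_{i\notin J}u_i^{s_i}\qquad(J\supseteq K,\ \beta\in\cB_J,\ f_i\in S_i(s_i))
\end{equation}
restrict to an $L$-basis of $L_{A_K}$. If $K\neq\{1,\dots,r\}$, then $\cB_K$ has countably infinitely many elements in each weight.
\end{lemma}

\Proof
Let $\Phi_K$ be the localization of $L_{A_K}$ described in (U2). Divide the integers $\geq2$ into disjoint infinite sets $\mathcal{N}_J$. Call $\cB_J$ {\em generic} if each of its elements has the form
$$\beta=\beta'+\sum_{i\in J}u_i^{\ell}b_{\chi_i,N},\qquad \ell>0,$$
where the numbers $N=N(\beta)\in\mathcal{N}_J$ are distinct, and the images of $\beta'$ in the rings $\Phi_K$, $K\subsetneq J$, involve only variables $b_{\psi,N'}$ with $N'<N$. Every countable homogeneous family in $L_{A_J}$ has a generic lift: choose any lifts $\beta'$, then choose $N$ large, and let the weight determine $\ell$.

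We construct generic families by descending induction on $K$. For $K=\{1,\dots,r\}$, lift any basis. For smaller $K$, let $V(\bfs)$ be the free $L$-module on the expressions \eqref{ebasis} with $J\neq K$, and consider the natural map
$$\eta_\bfs:V(\bfs)\to L_{A_K}.$$

Suppose first that $s_i=|m_i|$ for all $i$, and fix $l\notin K$. The elements of the $\cB_J$, $J\supsetneq K$, together with the $b_{\chi_l,N}$, $N\in\mathcal{N}_K$, are part of a system of polynomial generators of $\Phi_K$ over $L[e_\psi^{\pm1}]$. Indeed, we may exchange each $\beta\in\cB_J$ for one variable $b_{\chi_i,N(\beta)}$ with $i\in J\setminus K$, and this substitution is triangular in $N$. The products of these generators with monomials in the $u_i$, $i\notin K$, are thus part of an $L$-basis of $\Phi_K$. They therefore freely generate a direct summand of $L_{A_K}$.

It follows that $\eta_\bfs$ is split injective. Its cokernel is a countably generated projective module. The elements $u_l^\ell b_{\chi_l,N}$ span a free summand of it, of infinite rank in each weight. By the Eilenberg swindle, the cokernel is free, of countably infinite rank in each weight.

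Next let $i\notin K$ and $s_i<|m_i|$, and let $\bfs'$ be $\bfs$ with $s_i$ increased by $1$. By (U4), multiplication by $u_i$ lifts to a map $V(\bfs)\to V(\bfs')$. On the generators with $i\notin J$, it is a bijection. The other generators are the products of the members of $S_i(s_i)$ with the expressions \eqref{ebasis} for $K\cup\{i\}$. If $Y$ is the span of the latter expressions, the lifted map thus has kernel $q_iY$ and cokernel $Y$. By induction and (U3), these map isomorphically to the kernel and cokernel of $u_i$ on $L_{A_K}$. Hence $u_i$ induces isomorphisms from the kernel and cokernel of $\eta_\bfs$ to those of $\eta_{\bfs'}$.

So every $\eta_\bfs$ is injective, and the cokernels are free modules identified with each other by monomials in the $u_i$. Take $\cB_K$ to be a generic lift of a family in $L_{A_K}$ which gives a basis of the cokernel of $\eta_0$.
\qed

\noindent
{\bf Proof of Theorem \ref{tsplit}:}
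Fix $i$, and write $m=m_i$, $j=\|m\|_n$, $j'=\|m\|_{n+1}$. Let $g_i$ be the standard monomial of $P_0=T$ of type $m\epsilon_i$; its dimension is $m\chi_i-\lceil m/2\rceil\rho$. If $j<j'$, then $j+j'=2^{n+1}$, and the standard monomial $w_i^{\lambda}\xi_i^j$ of $P_n$ has $\lambda/2^n$ odd. In $T$, this monomial equals $u_i^{\lfloor j/2\rfloor}g_i$. For $\lfloor j/2\rfloor\leq \ell<\lfloor j'/2\rfloor$, put
$$z_\ell=u_i^{\ell-\lfloor j/2\rfloor}\xi_i^j\,[1,\phi_{i,n}]_n^{\lambda\epsilon_i-2^n\epsilon_0}\in T_n.$$
By adjunction, $z_\ell$ is a map
$$\Sigma^{-(\lceil m/2\rceil+\ell)\rho}S(N_n\sigma)_+\to(\Sigma^{-m\chi_i}M)^A.$$
Together, these give a map $\zeta_i$ defined on $Q_m$. Non-equivariantly, the two cells of the $\ell$-th summand map to $p(z_\ell)$ and $D(z_\ell)$. Up to a power of $\tau$, these are $g_i$ times
$$u_i^\ell\qquad\text{and}\qquad u_i^\ell\phi_{i,n}=q_{i,2^n-\ell}-\sum_{0\leq b<\ell}c_{2^n-\ell+b}u_i^b.$$
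For fixed $n$, the index $2^n-\ell$ takes all values with $\lceil j/2\rceil<2^n-\ell\leq\lceil j'/2\rceil$. After a triangular change of basis, $\zeta_i$ therefore carries a basis of $MU_*Q_m$ to the list $S_i(\lfloor|m|/2\rfloor)g_i$, with $q_{i,1}g_i$ omitted if $m$ is odd. Note also that the power $\xi_i^{|m|}\in R$ of type $m\epsilon_i$ restricts to $u_i^{\lfloor|m|/2\rfloor}g_i$.

Let $F_J$ be the pure spectrum with one summand for each element $\beta\prod_{i\notin J}\xi_i^{|m_i|}$, $\beta\in\cB_J$. By Lemmas \ref{lpure} and \ref{lbasis}, $F_J\simeq(M\R_{A_J})^{A_J}$, as the two have the same number of summands in each weight. Multiplying these elements by the $\zeta_i$, $i\in J$, gives a module map
$$\bigvee_JF_J\wedge\bigwedge_{i\in J}Q_{m_i}\to X_\bfm.$$
By Lemma \ref{lp}, the underlying homotopy of the target is $L_A/(q_i:m_i\text{ odd})$ on the generator $\prod g_i$. A basis of the source maps to the elements \eqref{ebasis} for $K=\emptyset$ and $s_i=\lfloor|m_i|/2\rfloor$, except those with $f_i=q_i$ for some odd $m_i$. The elements with $f_i=q_i$ span $q_iL_A$, by the case $K=\{i\}$ of Lemma \ref{lbasis}. So our map is a non-equivariant equivalence. Both sides are complete, so it is an equivalence.
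\qed

\noindent
{\bf Example:} Let $A=\Z/2$ and $m=101$. The numbers $\|m\|_n$ are $1$, $1$, $3$, $5$, $5$, $27$, $27$, $101,\dots$, so
\begin{align*}
Q_{101}={}&\Sigma^{-51\rho}S(3\sigma)_+\vee\Sigma^{-52\rho}S(7\sigma)_+\\
&\vee\bigvee_{d=53}^{63}\Sigma^{-d\rho}S(31\sigma)_+\vee\bigvee_{d=64}^{100}\Sigma^{-d\rho}S(127\sigma)_+.
\end{align*}
These summands match, one for one, the ``special'' differentials $d_3$, $d_7$, $d_{31}$, $d_{127}$ on the powers $u^d$ which are listed for $\R P^\infty_{101}$ in \cite{thc}.

\section{The solution of the extension problems}
\label{sext}

The splitting lets us verify the last two relations in complex cobordism.

\begin{lemma}\label{ldetect}
Let $n>0$ and $1\leq i\leq r$. Then $\res$ is injective on $R$ in types $\pm2^n\epsilon_i$, and $(p,D)$ is injective on $T_n$ in types $2\lambda+2^n\epsilon_i$, $\lambda\in\Gamma_n$.
\end{lemma}

\Proof
Let $\cR_l=F(S(N_l\sigma)_+,M\R)$, the cofiber of $a^{N_l}$. Apply Proposition \ref{pss} to the trivial group. It shows that restriction is injective on $\pi_{*\rho}\cR_l$, and that $\cR_l$ has a unit of type $2^{l+1}$. In particular, $S(N_l\sigma)_+\wedge M\R\simeq\Sigma^{N_l\sigma-1}\cR_l$ is a $d\rho$-suspension of $\cR_l$.

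By Theorem \ref{tsplit}, $X=(\Sigma^{\mp2^n\chi_i}M)^A$ is therefore a wedge of $d\rho$-suspensions of $M\R$ and $\cR_{n-1}$. This proves the first statement. Since $a^{N_n}=0$ in $\pi_\star\cR_{n-1}$, we have
$$F(S(N_n\sigma)_+,\cR_{n-1})\simeq\cR_{n-1}\vee\Sigma^{1-N_n\sigma}\cR_{n-1}.$$
Hence $F(S(N_n\sigma)_+,X)$ is a wedge of $d\rho$-suspensions of $\cR_n$ and $\cR_{n-1}$. This proves the second statement for $\lambda=0$. For general $\lambda$, multiply by the unit $W_\lambda$ and use \eqref{eleib}.
\qed

\begin{lemma}\label{lrel}
The relations {\rm (R1)--(R6)} hold in $R$.
\end{lemma}

\Proof
The first equations of (R1) were noted in Section \ref{scoef}, and the last follows from $y_i=w_ix_i$ in $T$. The first and third equations of (R2) follow from \eqref{eles}, since $[1,0]_n^{-2^n\epsilon_0}=1$. The second holds because $\res$ is injective in type $0$.

The factorization $a^{N_{n+1}}=a^{N_n}a^{2^{n+1}}$ gives maps of cofibers in both directions. One is the restriction $T_{n+1}\to T_n$, $z\mapsto z'$. It satisfies $p(z')=p(z)$ and $\partial_nz'=a^{2^{n+1}}\partial_{n+1}z$, so $D(z')=0$. The other is a map $\iota:T_n\to T_{n+1}$, which raises the type by $2^{n+1}\epsilon_0$ and satisfies
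$$p\iota=0,\qquad\partial_{n+1}\iota=\partial_n.$$
Both equations of (R3) now follow from Proposition \ref{pss}(ii). That proposition and the $R$-linearity of $p$ and $D$ also give
$$[f,g]_n^\mu\cdot\theta_l^\nu(f',g')=[fg',gg']_n^{\mu+\nu}\qquad(n\leq l),$$
including the admissibility of the last pair. Applying $\partial_n$ gives (R4).

In $T$ we have $x_i^2=u_iw_i^{-1}$ and $y_i^2=u_iw_i$. So the two sides of each equation (R6) have the same restriction, and they agree by Lemma \ref{ldetect}. For (R5), consider the two elements
$$x^{2^n}[f,g+\phi f]_n^{\mu+2^n\epsilon}-y^{2^n}[f,g]_n^\mu,\qquad f\,\iota[-1,u^{2^{n-1}}\phi]_{n-1}^{\mu+2^{n-1}\epsilon}$$
of $T_n$. Both have type $2\mu+2^{n+1}\epsilon_0+2^n\epsilon$. On both, $p$ vanishes and $D$ takes the value $f\phi y^{2^n}\omega^\mu$. They are equal by Lemma \ref{ldetect}, and we apply $\partial_n$.
\qed

\noindent
{\bf Proof of Theorem \ref{tring}:}
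Let $\widetilde{R}$ be the algebra defined by the presentation. Our generators commute in $R$, so Lemma \ref{lrel} gives a homomorphism $\varphi:\widetilde{R}\to R$. We abbreviate $\theta_n^\mu(1,\kappa_n(\mu))$ to $\theta_n^\mu$, and write $\xi^\bfm$ for the monomial $\prod\xi_i^{|m_i|}$ of type $(0,\bfm)$.

\vspace{3mm}
{\em Step 1: A filtration.} Let $\ft_n\subseteq\widetilde{R}$ be the ideal generated by the symbols $\theta_l^\mu(f,g)$ with $l\leq n$, and let $\ft_{-1}=0$. By (R4), these symbols span $\ft_n$ over $L_A[a,x,y]$.

If $n>0$ and $\mu\in\Gamma_n$, then $\kappa_{n-1}(\mu)\equiv v_{n-1}\bmod I_{n-1}$. So every homogeneous $g\in I_nL_A$ is the second member of an $(n-1,\mu)$-admissible pair. By (R3) and linearity,
$$\theta_n^\mu(f,g)\equiv f\theta_n^\mu\bmod\ft_{n-1},$$
and this is also true for $n=0$. By (R1), (R2) and (R6), the ideal $\ft_{n-1}$ contains $I_n$, $\phi_{i,n}x_i^{2^n}$ and $\phi_{i,n}y_i^{2^n}$. Using also (R5), or (R1) if $n=0$, we obtain a surjection of $L_A[a,x,y]$-modules
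$$\vartheta_n:P_n[a]\to\ft_n/\ft_{n-1},\qquad\omega^\mu\tau^{2^n}\mapsto\theta_n^\mu.$$

\vspace{3mm}
{\em Step 2: In each type, $a^s\widetilde{R}=0$ for large $s$.} By Step 1 and Lemma \ref{lp}, the part of $\widetilde{R}$ of types $(*,\bfm)$ is spanned over $L_A[a]$ by $\xi^\bfm$ and the elements $\xi\theta_n^\mu$, where $\xi$ is a monomial in $x,y$ such that $\xi\omega^\mu\tau^{2^n}$ is standard. The element $a^s\xi^\bfm$ has type $(s,\bfm)$. Suppose that $a^s\xi\theta_n^\mu$ is non-zero and has type $(k,\bfm)$. Then $s<N_n$ and $k=s+2\mu_0$. If $2^n\leq|m_i|$ for some $i$, then $s<2|m_i|$. Otherwise $\mu=\mu_0\epsilon_0$, and $\mu_0\neq-2^n$ by (R2). So either $\mu_0\geq0$ or $\mu_0\leq-2^{n+1}$, and in both cases $s\leq|k|$. Thus $s$ is bounded in terms of the type.

\vspace{3mm}
{\em Step 3: $\varphi$ is an isomorphism modulo $a$.} Recall that $\res$ embeds $R/a$ in $T$. Let $\overline{\ft}_n$ be the image of $\ft_n$ in $\widetilde{R}/a$. By Proposition \ref{pss}, $\overline{\ft}_{n-1}$ maps onto $B_{N_n}$, and the composite
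$$P_n\stackrel{\vartheta_n}{\longrightarrow}\overline{\ft}_n/\overline{\ft}_{n-1}\to T/B_{N_n}$$
is $d$ followed by the inclusion of $P_n=E_{N_n}$.

We claim that here $\vartheta_n$ kills $\ker d$. By Lemma \ref{lhom}, this kernel is spanned over $L_A[x,y]$ by the $\omega^\lambda$ with $\lambda\in\Gamma_{n+1}$ and the $\kappa_n(\mu)\omega^\mu$ with $\mu\in\Gamma_n$. The former map to $\theta_n^{\lambda-2^n\epsilon_0}(1,0)$, which is divisible by $a$, by (R3). The latter map to
$$\theta_n^{\mu-2^n\epsilon_0}(\kappa_n(\mu),0)=\theta_n^{-2^n\epsilon_0}(1,0)\,\theta_n^\mu=0,$$
by (R4) and (R2). This proves the claim. By induction on $n$, each $\overline{\ft}_n$ therefore injects into $T$.

Now fix a type $(k,\bfm)$ and take $n$ large. In this type, $P_n$ is zero if $k\neq0$, and is generated by $\xi^\bfm$ if $k=0$. Since $\res(R)\subseteq Z_{N_n}$, the map $\widetilde{R}/a\to R/a$ is onto.

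An element of its kernel has the form $f\xi^\bfm+z$, where $z\in\overline{\ft}_{n-1}$ for some large $n$, and $f=0$ unless $k=0$. Then $f\xi^\bfm$ vanishes in $P_n$, so $f\in(I_n,q_{1,|m_1|},\dots,q_{r,|m_r|})$. By \eqref{econg1} and $u_i=x_iy_i$, the element $q_{i,|m_i|}\xi_i^{|m_i|}$ is a multiple of $\phi_{i,n}\xi_i^{2^n}$ modulo $I_n$. So our element lies in $\overline{\ft}_{n-1}$, and hence is zero.

\vspace{3mm}
{\em Step 4: Conclusion.} By Step 3, $a^sR=\varphi(a^s\widetilde{R})+a^{s+1}R$. By Step 2, the groups $a^sR$ thus become constant in each dimension. Multiplication by $a$ maps these limiting groups onto each other. If one of them were non-zero, some tower
$$\cdots\stackrel{a}{\to}\pi_{V+\sigma}X_\bfm\stackrel{a}{\to}\pi_VX_\bfm$$
would have a non-zero inverse limit, contradicting the completeness of $X_\bfm$. So in each dimension $a^sR=0$ for large $s$. Since $R=\varphi(\widetilde{R})+a^sR$ for all $s$, the map $\varphi$ is onto.

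Finally, suppose $\varphi(z)=0$. By Step 3, $z=az'$, and then $\varphi(z')$ lies in $\ker a=\partial_0T$. By Lemma \ref{lp}, $\varphi(z')=\varphi(z'')$ for some $z''\in\ft_0$. We have $az''=0$ by (R2), so $z=a(z'-z'')$. Thus $\ker\varphi=a\ker\varphi$, and $\ker\varphi=0$ by Step 2.
\qed

\noindent
{\bf Example:} Let $A=\Z/2$. By (R2) and (R3), $\theta_1^{(2,0)}(1,0)=a^4v_2$. So (R5) for $n=1$ and $\mu=(2,0)$ gives
$$x_1^2\,\theta_1^{(2,2)}(1,\phi_{1,1})+\theta_0^{(2,1)}(1,2-q_1)=a^4v_2\,y_1^2.$$
The two terms on the left have non-zero images in $T$, which cancel. The right side is not zero, since it restricts to $a^6v_2\neq0$ on the kernel of $\alpha$. This relation is therefore invisible in the $a$-adic associated graded ring.

\section{Appendix: Linearly dependent characters}

The spectra on the right side of Theorem \ref{tsplit} have underlying homotopy in even degrees only. The following shows that no splitting of that form exists for all sums of non-trivial real characters once $A$ has more than one of them.

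\begin{proposition}
Let $\chi_1,\chi_2$ be distinct characters of $A$ of order $2$, and let $V=\chi_1+\chi_2+\chi_1\chi_2$. Then $(\Sigma^VM)^A$ has non-zero underlying homotopy in an odd degree.
\end{proposition}

\Proof
Let $A'=\ker(\chi_1\chi_2)$. There is an exact sequence of $L_A$-modules
$$\widetilde{MU}{}^A_{*+1}(S^V)\to\widetilde{MU}{}^{A'}_*(S^{2\chi_1})\to\widetilde{MU}{}^A_*(S^{\chi_1+\chi_2}).$$
The middle term is $L_{A'}$ shifted by $2$. It contains the non-zero element $q_1$, of even degree, which is killed by $u_1$. By Lemma \ref{lp}, the right term is $Y/q_1$ with $Y=L_A/q_2$. It suffices to show that $u_1$ is injective on it. If $u_1z=q_1z'$ in $Y$, then multiplication by $q_1$ gives $2q_1z'=0$. By Lemma \ref{lexact}, we get first $u_1z=q_1z'=0$, and then $z\in q_1Y$.
\qed

\end{document}
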